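\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cod}{cod}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Hm}{H_{\mathfrak m}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zq}{\widehat{Z}}
\newcommand{\limG}{\lim\nolimits^{\Gamma}}
\newcommand{\prodG}{\prod\nolimits^{\Gamma}}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{definition}[prop]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}
\newtheorem{example}[prop]{Example}
\newtheorem{conventions}[prop]{Conventions}

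\title[Derived limits of arbitrary diagrams of comodules]{Derived limits of arbitrary diagrams of comodules, and a calculation of local cohomology of the Steenrod algebra.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Salch proved that graded local cohomology computes the derived products of bounded-above comodules over the dual Steenrod algebra, and also their derived sequential limits when $\lim^1$ vanishes. We give a local cohomology formula for every small diagram of comodules, with no boundedness or $\lim^1$ hypothesis, over every nonpositively graded coalgebra which is finitely generated and projective in each degree. We determine exactly when the original formula for products survives. For the Steenrod algebra it suffices that the comodules vanish on a certain set of degrees of density zero, while in general no choice of coefficient module will do.

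We then evaluate the derived products, for all families annihilated by the Steenrod operations above a fixed degree, in terms of the Adams $E_2$-term of the sphere. This rests on a factorization theorem for that $E_2$-term in $p$-adically nearby internal degrees. A by-product is that $\mathrm{Sq}^0$ is eventually an isomorphism in each Adams filtration.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction.}

Let $\Gamma$ be a graded coalgebra, concentrated in nonpositive degrees, with graded dual algebra $A$. Infinite products of graded $\Gamma$-comodules need not be exact, so the product $\prodG$ and the limit $\limG$ of comodules can have nonzero derived functors in arbitrarily high degrees. When $A$ is the Steenrod algebra, these derived functors are the $E_2$-terms of the spectral sequences of Hovey \cite{Hovey} and Sadofsky (see \cite{Peterson}) for the mod $p$ homology of a product or a homotopy limit of spectra.

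Every comodule is an $A$-module by the adjoint action. Write $I_j=A^{\geq j}$, and write
\[ \Hm^n(X)=\colim_j \Ext^n_A(A/I_j,X)\]
for the graded local cohomology of a graded $A$-module, or of a nonnegative cochain complex of such modules. The main theorems of Salch's paper \cite{Salch} give isomorphisms
\begin{equation}\label{salch}
 R^n\prodG_i M_i\cong \Hm^n\Big(\prod_i M_i\Big),\qquad R^n\limG_i M_i\cong \Hm^n\big(\lim_i M_i\big)
\end{equation}
under three assumptions. The coalgebra is a finite-type ``Mitchell coalgebra'' over a field, such as the dual Steenrod algebra. Each $M_i$ is bounded above. In the second formula, the diagram is a tower whose $\lim^1$, taken in modules, is zero.

We have three aims: to find the formula which holds without these assumptions, to find the true range of validity of \eqref{salch}, and to calculate the resulting groups.

Some notation is needed for the first result. For a comodule $M$, let $M^{[d]}$ be its largest subcomodule concentrated in degrees $\leq d$. For a diagram $M$ indexed by a small category $\mathcal D$, let $C(M)$ be the Bousfield--Kan complex which computes the derived limit in {\em modules}. Thus $C^a(M)=\prod_\sigma M_{\cod\sigma}$, where $\sigma$ runs over the $a$-simplices of the nerve and $\cod\sigma$ is the last vertex. A {\em bound} is an integer-valued function $\beta$ on the simplices such that $\beta(\sigma')\leq\beta(\sigma)$ whenever $\sigma'$ is a face of $\sigma$. It determines a subcomplex $C_\beta(M)$ of $C(M)$, with
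\[ C^a_\beta(M)=\prod_\sigma M_{\cod\sigma}^{[\beta(\sigma)]}.\]

\begin{thmA}
Let $\Gamma$ be a nonpositively graded coalgebra over a commutative ring, finitely generated and projective in each degree. For every small diagram $M$ of graded $\Gamma$-comodules there is a natural isomorphism of graded $A$-modules
\[ R^n\limG M\cong\colim_\beta \Hm^n\big(C_\beta(M)\big).\]
For every family $\{M_i: i\in I\}$ we have $R^n\prodG_i M_i\cong\colim_{\beta:I\to\Z}\Hm^n\big(\prod_i M_i^{[\beta(i)]}\big)$.
\end{thmA}

Moving the colimit inside gives a comparison map
\[ \gamma: R^n\limG M\rightarrow \Hm^n\big(C(M)\big).\]
For products, and for towers with vanishing $\lim^1$, its target is the right-hand side of \eqref{salch}. Call a comodule $N$ {\em acyclic} if $\Hm^n(N)=0$ for all $n>0$.

\begin{thmB}
Let $\Gamma$ be as in Theorem A.
\begin{enumerate}
\item If each $M_i$ is acyclic, for instance bounded above, then $\gamma$ is an isomorphism for all $n$. For products the converse holds.
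\item Suppose that the ground ring is a field $k$ and that $A$ is connected. Let $\Delta\subseteq\Z$. All comodules concentrated in the degrees $\Delta$ are acyclic if and only if, for every $n$, each translate of $\Delta$ contains only finitely many degrees in which $\Tor_n^A(k,k)$ is nonzero.
\end{enumerate}
Now let $A$ be the Steenrod algebra at any prime.
\begin{enumerate}
\setcounter{enumi}{2}
\item There is a set $Z$ of positive integers, of density zero, such that every comodule which vanishes in all but finitely many of the degrees in $Z$ is acyclic.
\item There is a bounded-below comodule $M$ of finite type for which no graded $A$-module $X$ has both $\Hm^0(X)\cong M$ and $\Hm^1(X)=0$. So \eqref{salch} fails for the constant tower on $M$, and no other coefficient module repairs it.
\end{enumerate}
\end{thmB}

Neither \eqref{salch} nor Theorem A says what the local cohomology of the Steenrod algebra actually is. Our third theorem, which takes the most work, answers that question for a large class of coefficients. Let $H^{n,u}=\Ext_A^{n,u}(\mathbb F_p,\mathbb F_p)$ be the Adams $E_2$-term of the sphere. Put $q=1$ if $p=2$, and $q=2p-2$ if $p$ is odd.

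\begin{thmC}
Let $A$ be the mod $p$ Steenrod algebra, and let $c\geq 1$. For graded $A$-modules $X$ with $I_cX=0$, there is a natural isomorphism of graded $A$-modules
\[ \Hm^n(X)\cong\colim_{r}\prod_{u\in qp^r\Z}H^{n,u}\otimes\Sigma^{-u}X.\]
For any family of comodules $M_i$ annihilated by $I_c$, bounded above or not,
\[ R^n\prodG_i M_i\cong\colim_r\ \prod_i\ \bigoplus_{u\in qp^r\Z}H^{n,u}\otimes\Sigma^{-u}M_i .\]
Both colimits are taken along the projection maps.
\end{thmC}

The hypothesis holds for the homology of any family of spheres, of Moore spectra, or of suspensions of finitely many finite complexes.

Here is how the paper is arranged, along with its other results.
\begin{enumerate}
\item Section \ref{sec torsion} identifies comodules with torsion modules. The argument is elementary, and it makes the Mitchell condition of \cite{Salch} unnecessary.
\item Section \ref{sec limits} proves Theorems A and B(1). It follows that towers with nonzero $\lim^1$ are governed by a long exact sequence (Corollary \ref{towers}). Since the ground ring may be $\Z$, we also obtain the derived limits of $MU_*MU$-comodules (Corollary \ref{MU}). This is a case of the extension to Hopf algebroids proposed in \cite{Salch}.
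\item Section \ref{sec sparse} proves Theorem B(2).
\item Section \ref{sec padic} studies $H^{n,v}$, for fixed $n$, as $v$ varies $p$-adically. The main result, Theorem \ref{factorization}, includes an isomorphism
\[ H^{n,u+t}\cong\bigoplus_{a+b=n}H^{a,u}\otimes H^{b,t}\]
for all $u\in qp^r\Z$, where $r$ depends on $n$ and $t$. Theorem B(3) is deduced there, as is the stability of $\mathrm{Sq}^0$ (Corollary \ref{sq0}).
\item Section \ref{sec calc} proves Theorem C, and Section \ref{sec nogo} proves Theorem B(4).
\end{enumerate}
All our results concern $E_2$-terms. We make no claim about convergence of the topological spectral sequences.

\begin{example}
Let $M_d=\Sigma^d\mathbb F_p$, the homology of $S^{-d}$, for $d\geq 0$. By Theorem C, for $n>0$ the comodule $R^n\prodG_d M_d$ has trivial coaction, and in every degree it is
\[ \colim_r\prod_{u\in qp^r\Z}H^{n,u}.\]
For $n=1$ this is $\prod_i\mathbb F_ph_i/\bigoplus_i\mathbb F_ph_i$. For $n=p=2$ it is the space of formal sums of the nonzero classes $h_ih_j$, modulo the sums in which $\min(i,j)$ stays bounded. By Corollary \ref{products}, there are nonzero products $h_{i_1}\cdots h_{i_n}$ with all indices as large as we like. So this one family has $R^n\prodG\neq0$ for {\em every} $n$. In \cite{Salch} it is shown that, for each $n$, some family has a nonzero derived product in some degree above $n$.
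\end{example}

\begin{remark}[Earlier work on comodules]
Roos \cite{Roos} expresses derived products in a Grothendieck category through products of Ext groups, and the first formula of Proposition \ref{product formula} is a concrete form of that idea. The use of the cobar resolution to reduce limits of comodules to limits of modules is found in Barthel--Pstr\k{a}gowski \cite[Section 11]{BP}. Positselski \cite[Theorem 1.1]{Pos} proved, for an ungraded conilpotent coalgebra, that comodule Ext and module Ext always agree if and only if each $\Ext^n(k,k)$ is finite-dimensional. Theorem B(2) is a graded refinement of his criterion. Salch \cite[Theorem 3.2]{SalchInj} showed that an injective comodule over the dual Steenrod algebra need not be an injective module.

Theorem A of the recent preprint \cite{SalchExt} states that, for a class of algebras including the Steenrod algebra, the two kinds of graded Ext agree on all comodules. By Lemma \ref{ext lemma}, this would make every comodule acyclic. But that statement needs a further hypothesis. In the extension
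\[0\to I_1/I_1^2\to A/I_1^2\to\mathbb F_p\to0\]
both ends are trivial modules, hence comodules. The middle term is not a comodule, since infinitely many indecomposables act nontrivially on $1$. By Lemma \ref{ext lemma}, the hypothesis needed is exactly the acyclicity of the second variable, which holds when that variable is bounded above.
\end{remark}

\begin{remark}[Earlier work on the Steenrod algebra]
Davis \cite{Davis} proved at $p=2$ that every nonzero class has nonzero product with $h_i$ for large $i$, with an explicit bound. Theorem \ref{factorization} extends the qualitative part of his result. The eventual bijectivity of $\mathrm{Sq}^0$ on each line was conjectured by Hung \cite{Hung}; see \cite{Palmieri} for filtrations at most $4$. Its model in representation theory is the stability of cohomology under Frobenius twist \cite{CPSK}. The digit-sum bound in Proposition \ref{digits} is in the spirit of Wood's theorem \cite{Wood} on generators of polynomial algebras, and special cases of it may well be known. We include a full proof.
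\end{remark}

\begin{conventions}\leavevmode
\begin{itemize}
\item The ground ring is $k$, and $\otimes=\otimes_k$. The coalgebra $\Gamma$ is always as in Theorem A. Our $A$ is written $\Gamma^*$ in \cite{Salch}.
\item Modules are left modules and comodules are right comodules. All are cohomologically graded, with $(\Sigma^dX)^t=X^{t-d}$. Koszul signs are suppressed.
\item $\Hom$ and $\Ext$ are graded, and their degree $t$ parts raise degree by $t$. We write $\Ext^{n,v}$ for the degree $-v$ part of $\Ext^n$. A subscript $\Gamma$ refers to the category of comodules.
\item An undecorated product or limit is taken in graded modules, hence degreewise.
\end{itemize}
\end{conventions}

\section{Comodules as torsion modules.}\label{sec torsion}

This section collects preliminaries, for which we claim no originality.

The functor $V\mapsto V\otimes\Gamma$ from graded $k$-modules to comodules is exact and is right adjoint to the forgetful functor. The adjunction yields the cobar resolution $M\to\Omega^\bullet M$, with $\Omega^sM=(M\otimes\Gamma^{\otimes s})\otimes\Gamma$. When $M=V\otimes\Gamma$, the augmented resolution is contractible as a complex of comodules.

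\begin{lemma}\label{torsion lemma}\leavevmode
\begin{enumerate}
\item The adjoint action identifies comodules with the full subcategory of $A$-modules $X$ such that $\Hm^0(X)=X$. The inclusion has right adjoint $\Hm^0$.
\item For a graded $k$-module $V$, the module $\Hom_k(A,V)$ has $\Hm^0=V\otimes\Gamma$ and $\Hm^n=0$ for $n>0$. If $V$ is bounded above, then $\Hom_k(A,V)=V\otimes\Gamma$.
\item Every bounded-above module is an acyclic comodule. Every comodule $M$ is the union of the $M^{[d]}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each $A^d$ is finitely generated and projective, so $V\otimes\Gamma$ is the submodule of $\Hom_k(A,V)$ consisting of the maps which vanish on some $I_j$. An action on $X$ is adjoint to a map $X\to\Hom_k(A,X)$. This map lands in $X\otimes\Gamma$ exactly when each element of $X$ is killed by some $I_j$. Since $X\otimes\Gamma\otimes\Gamma$ embeds in $\Hom_k(A\otimes A,X)$, the module axioms are then equivalent to the comodule axioms. The two kinds of morphism agree as well. Since $I_j$ is two-sided, $\Hm^0(X)$ is a submodule, and (1) follows.

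Part (2) follows from $\Ext_A^n(A/I_j,\Hom_k(A,V))\cong\Ext^n_k(A/I_j,V)$ and the fact that $\Hom_k(A,V)$ is bounded above when $V$ is.

A bounded-above module $M$ is a comodule by (1). By (2), $\Omega^\bullet M$ is a resolution by acyclic comodules, so $M$ is acyclic. Finally, an element killed by $I_j$ generates a bounded-above submodule.
\end{proof}

Having an exact left adjoint, $\Hm^0$ takes injective modules to injective comodules. So for a comodule $N$ and a module $X$ there is a Grothendieck spectral sequence
\begin{equation}\label{gss}
\Ext^a_\Gamma\big(N,\Hm^b(X)\big)\Rightarrow\Ext_A^{a+b}(N,X).
\end{equation}

\begin{lemma}\label{ext lemma}
Let $M$ be a comodule.
\begin{enumerate}
\item If $M$ is acyclic, then $\Ext^*_\Gamma(N,M)\to\Ext^*_A(N,M)$ is bijective for every comodule $N$. Conversely, if it is bijective for all $N=A/I_j$, then $M$ is acyclic.
\item If the comodule $N$ is finitely generated and projective over $k$, then
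\[\Ext^n_\Gamma(N,M)\cong\colim_d\Ext^n_A(N,M^{[d]}).\]
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim in (1) follows from \eqref{gss}. For the converse, the functor $\colim_j\Ext^n_\Gamma(A/I_j,-)$ is the $n$th derived functor of the identity on comodules, so it vanishes for $n>0$.

In (2), $\Ext^n_\Gamma(N,V\otimes\Gamma)=\Ext^n_k(N,V)$ vanishes for $n>0$. Hence $\Ext_\Gamma^*(N,M)$ is the cohomology of $\Hom_\Gamma(N,\Omega^\bullet M)=\Hom_k(N,M\otimes\Gamma^{\otimes\bullet})$, and it commutes with filtered colimits in $M$. Now apply (1) to each $M^{[d]}$.
\end{proof}

\section{Derived limits of arbitrary diagrams.}\label{sec limits}

We begin with products. Given direct systems $\{G_{i,d}\}_{d\in\Z}$ of graded abelian groups, one for each $i\in I$, we have
\begin{equation}\label{distrib}
\colim_{\beta:I\to\Z}\prod_iG_{i,\beta(i)}\cong\prod_i\colim_dG_{i,d}.
\end{equation}
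Indeed, a representative of an element, or a stage at which it dies, can be chosen in each coordinate separately.

\begin{prop}\label{product formula}
For any family of comodules $\{M_i:i\in I\}$,
\[ R^n\prodG_iM_i\cong\colim_j\prod_i\Ext^n_\Gamma(A/I_j,M_i)\cong\colim_{\beta:I\to\Z}\Hm^n\Big(\prod_iM_i^{[\beta(i)]}\Big).\]
If every $M_i$ is acyclic, the natural map from the last term to $\Hm^n(\prod_iM_i)$ is an isomorphism.
\end{prop}
\begin{proof}
By Lemma \ref{torsion lemma}(1),
\[\prodG_iM_i=\Hm^0\Big(\prod_iM_i\Big)=\colim_j\prod_i\Hom_\Gamma(A/I_j,M_i).\]
Apply this to injective resolutions of the comodules $M_i$. Products and filtered colimits of modules are exact, so we get the first isomorphism. The second follows from Lemma \ref{ext lemma}(2) and \eqref{distrib}, since $\Ext_A^n(A/I_j,-)$ commutes with products. The last claim follows from Lemma \ref{ext lemma}(1).
\end{proof}

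Now let $M$ be a diagram indexed by $\mathcal D$. The $\sigma$-coordinate of the differential of $C(M)$ is the alternating sum of the coordinates at the codimension-one faces of $\sigma$, each mapped into $M_{\cod\sigma}$. Since $(-)^{[d]}$ is a functor, $C_\beta(M)$ is a subcomplex. A simplex has only finitely many faces, so by induction on dimension {\em every integer-valued function on the simplices is dominated by a bound}. In particular the bounds form a directed set.

\begin{theorem}\label{main formula}
There is a natural isomorphism $R^n\limG M\cong\colim_\beta\Hm^n(C_\beta(M))$.
\end{theorem}
\begin{proof}
Apply the Bousfield--Kan construction, with comodule products, to $\Omega^\bullet M$. This gives a first-quadrant double complex of comodules
\[ W^{a,s}(M)=\prodG_{\dim\sigma=a}\Omega^sM_{\cod\sigma}\cong\Big(\prod_{\dim\sigma=a}M_{\cod\sigma}\otimes\Gamma^{\otimes s}\Big)\otimes\Gamma .\]
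The isomorphism holds because $-\otimes\Gamma$ is a right adjoint. We identify both sides of the theorem with $H^n\Tot W(M)$.

Each $W^{a,s}$ is an exact functor of $M$. So $H^*\Tot W$ is a $\delta$-functor, and its degree zero part is $\limG$. Embed the diagram of graded $k$-modules underlying $M$ in an injective diagram $V$. Then $M$ embeds in $V\otimes\Gamma$. The augmented cobar resolution of each $V_i\otimes\Gamma$ is contractible, so
\[H^n\Tot W(V\otimes\Gamma)\cong H^n(C(V))\otimes\Gamma\cong(R^n\lim V)\otimes\Gamma,\]
using \cite[XI.6.2]{BK}. This vanishes for $n>0$. The $\delta$-functor is therefore effaceable, and so it is $R^*\limG$.

Next, $C^a_\beta(M)$ is resolved by the modules $\prod_\sigma\Omega^s(M_{\cod\sigma}^{[\beta(\sigma)]})$, compatibly with the differential. By Lemma \ref{torsion lemma}(2), the $s$th term is $\Hom_k(A,V^{a,s}_\beta)$, where
\[V^{a,s}_\beta=\prod_{\dim\sigma=a}M^{[\beta(\sigma)]}_{\cod\sigma}\otimes\Gamma^{\otimes s}.\]
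By the same lemma, $\Hm^*(C_\beta(M))$ is the total cohomology of the double subcomplex $V_\beta^{\bullet,\bullet}\otimes\Gamma$ of $W(M)$. Every function on simplices is dominated by a bound, so by \eqref{distrib} the directed union of these subcomplexes is $W(M)$.
\end{proof}

This completes the proof of Theorem A. The inclusions $C_\beta(M)\subseteq C(M)$ induce the map $\gamma$ of the introduction.

\begin{theorem}\label{comparison}
If every $M_i$ is acyclic, then $\gamma:R^n\limG M\to\Hm^n(C(M))$ is an isomorphism for all $n$. If $\mathcal D$ is discrete, the converse holds.
\end{theorem}
\begin{proof}
Filter the complexes by cochain degree. We obtain a map of first-quadrant spectral sequences, converging to $\gamma$, which on $E_1$-terms is
\[\colim_\beta\Hm^s(C^a_\beta(M))\to\Hm^s(C^a(M)).\]
Restrictions of bounds are cofinal among all functions on the $a$-simplices. So this map is an isomorphism by Proposition \ref{product formula}.

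If $\mathcal D$ is discrete, then the family with $M_i$ in position $i$ and zero elsewhere is a retract of $M$. For that family and $n>0$, the map $\gamma$ is $0\to\Hm^n(M_i)$.
\end{proof}

\begin{corollary}\label{towers}
For any tower $\dots\to M_1\to M_0$ of acyclic comodules, there is a long exact sequence
\[\dots\to\Hm^n(\lim M)\to R^n\limG M\to\Hm^{n-1}(\lim\nolimits^1M)\to\Hm^{n+1}(\lim M)\to\cdots.\]
\end{corollary}
\begin{proof}
The only cohomology modules of $C(M)$ are $\lim M$ and $\lim^1M$.
\end{proof}

\begin{corollary}\label{MU}
Let $A$ be the Landweber--Novikov algebra over $\Z$, and grade $MU_*MU$-comodules cohomologically. For a small diagram $M$ of graded $MU_*MU$-comodules, the underlying $A$-module of its $n$th derived limit is $\colim_\beta\Hm^n(C_\beta(M))$. If each $M_i$ is the $MU$-homology of a bounded-below spectrum, this is $\Hm^n(C(M))$.
\end{corollary}
\begin{proof}
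The Hopf algebroid $MU_*MU\cong MU_*\otimes\Gamma$ is split, with $\Gamma=\Z[b_1,b_2,\dots]$ dual to $A$; see \cite[Sections 4.1 and A2.1]{Ravenel}. Its comodules are thus the $MU_*$-modules in $\Gamma$-comodules. The forgetful functor to $\Gamma$-comodules is exact and has the exact left adjoint $MU_*\otimes-$. It therefore preserves limits and injective diagrams, and so it commutes with derived limits. Apply Theorems \ref{main formula} and \ref{comparison}.
\end{proof}

\section{Acyclicity and sparse sets of degrees.}\label{sec sparse}

From now on $k$ is a field and $A$ is connected. Let $T_n=\Tor^A_n(k,k)$, a nonnegatively graded vector space of finite type. Let $S_n$ be the set of degrees in which it is nonzero. The minimal free resolution $F_\bullet$ of $k$ has $F_n=A\otimes T_n$.

\begin{definition}
A set $\Delta\subseteq\Z$ is {\em sparse} if $\Delta\cap(t+S_n)$ is finite for all $n$ and $t$.
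\end{definition}

\begin{theorem}\label{sparse}
If $\Delta$ is sparse, then every comodule concentrated in the degrees $\Delta$ is acyclic. If $\Delta$ is not sparse, then the trivial comodule $\bigoplus_{d\in\Delta}\Sigma^dk$ is not acyclic.
\end{theorem}
\begin{proof}
The degree $t$ part of $\Hom_A(F_n,M)$ is $\prod_u\Hom_k(T_n^u,M^{t+u})$. If $M$ is concentrated in a sparse set of degrees, only finitely many factors are nonzero. Then $\Hom_A(F_\bullet,M)$ is the union of the complexes $\Hom_A(F_\bullet,M^{[d]})$. By Lemma \ref{ext lemma}(2), the map $\Ext_\Gamma^*(N,M)\to\Ext^*_A(N,M)$ is bijective for $N=k$. By the five lemma it is bijective for every finite-dimensional $N$. So $M$ is acyclic by Lemma \ref{ext lemma}(1).

If $M$ is trivial, then $\Hom_A(F_\bullet,M)$ has zero differential. By Lemma \ref{ext lemma}(2), the map $\Ext^n_\Gamma(k,M)\to\Ext^n_A(k,M)$ is, in degree $t$, the inclusion
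\begin{equation}\label{sum product}
\bigoplus_u\Hom_k(T_n^u,M^{t+u})\subseteq\prod_u\Hom_k(T_n^u,M^{t+u}).
\end{equation}
For $M=\bigoplus_{d\in\Delta}\Sigma^dk$, it is proper whenever $\Delta\cap(t+S_n)$ is infinite.
\end{proof}

Taking $\Delta=\Z$ and using Theorem \ref{comparison}, we get:

\begin{corollary}
The map $\gamma$ is an isomorphism for all diagrams of comodules and all $n$ if and only if every $\Tor^A_n(k,k)$ is finite-dimensional.
\end{corollary}

\section{The cohomology of the Steenrod algebra in $p$-adically nearby degrees.}\label{sec padic}

For the rest of the paper, $k=\mathbb F_p$ and $A$ is the mod $p$ Steenrod algebra. We put $q_r=qp^r$, and we write $P^i$ for $\mathrm{Sq}^i$ when $p=2$. The sum of the base $p$ digits of an integer $m\geq0$ is written $\alpha(m)$.

\subsection{Strands and tame modules.}

We use Milnor's description of $A$ \cite{Milnor}. Let $P$ be the Hopf algebra dual to $k[\xi_1,\xi_2,\dots]$, regraded so that $P^i$ has degree $i$. For $r\geq0$, let $A_r=A/\!/E_r$ be the quotient Hopf algebra of $A$ dual to $k[\xi_1^{p^r},\xi_2^{p^r},\dots]$, with Hopf kernel $E_r$. Then $A_r$ is $P$ with its degrees multiplied by $q_r$, and $E_r$ agrees with $A$ in degrees below $q_r$.

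An $A_r$-module $N$ splits according to the residues of degrees modulo $q_r$. For $0\leq e<q_r$, the formula $(N_e)^m=N^{q_rm+e}$ defines a $P$-module $N_e$. We call these the {\em strands} of $N$.

In the same way, let $P/\!/E$ be the quotient of $P$ dual to $k[\xi_1^p,\xi_2^p,\dots]$. It is $P$ with its degrees multiplied by $p$. So a $P$-module $N$ with trivial $E$-action has $p$ strands, given by $(N_e)^m=N^{pm+e}$. The operation $P^i$ acts on a strand as $P^{pi}$ acts on $N$. Under the regrading of $A_r$, the subalgebra $E_{r+1}/\!/E_r$ corresponds to $E$.

\begin{definition}
A $P$-module $M$ is {\em basic} if it is finitely generated, is concentrated in nonnegative degrees, and admits an integer $c\geq0$ such that $P^ix=0$ for all homogeneous $x\in M$ and all $i>(p-1)|x|+c$. It is {\em tame} if it has a finite filtration with basic quotients.
\end{definition}

A basic module becomes a finitely generated unstable $A$-module when $x$ is placed in degree $|x|+c$ for $p=2$, or in degree $q|x|+2c$ for odd $p$. We use the theorem that submodules of finitely generated unstable modules are finitely generated \cite[Theorem 1.8.1]{Schwartz}. It shows that subquotients of basic modules are basic. So tame modules are closed under subquotients and extensions. A suspension or desuspension of a tame module is tame, provided that it remains in nonnegative degrees.

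Let $V$ be the $P$-module with basis $v_0,v_1,\dots$, where $|v_t|=(p^t-1)/(p-1)$, where $P^{p^t}v_t=v_{t+1}$, and where $P^iv_t=0$ for all other $i>0$. Up to regrading, it is the span of the classes $x^{p^t}$ in the polynomial algebra $k[x]$.

\begin{lemma}\label{tame lemma}
Let $M$ be a tame module, and let $b\geq0$.
\begin{enumerate}
\item $V\otimes M$ is tame.
\item If $E$ acts trivially on $M$, then the strands of $M$ are tame. They are basic if $M$ is basic.
\item The strands of the $P/\!/E$-module $\Tor^E_b(k,M)$ are tame.
\item The strands of the $A_r$-module $\Tor_b^{E_r}(k,k)$ are tame.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1)--(3) we may assume that $M$ is basic, with constant $c$ and with homogeneous generators $x_1,\dots,x_g$.

(1) By the Cartan formula, $V\otimes M$ satisfies the vanishing condition with constant $c+1$. Since $P$ is a Hopf algebra, $V\otimes M$ is generated by the elements $v_t\otimes x_l$. For large $t$ we have $P^{p^t}x_l=0$, and hence $P^{p^t}(v_t\otimes x_l)=v_{t+1}\otimes x_l$. So finitely many of these elements suffice.

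(2) The strand $M_e$ is generated by those $x_l$ whose degree is congruent to $e$. If $x$ has degree $pm+e$ and $i>(p-1)m+(p-1+c)$, then $P^{pi}x=0$.

(3) We have $E=k[D_1,D_2,\dots]/(D_1^p,D_2^p,\dots)$, where $D_t$ is the Milnor basis element dual to $\xi_t$. Milnor's product formula gives
\[P^iD_t=D_tP^i+D_{t+1}P^{i-p^t}.\]
So, under the conjugation action of $P$, the span of the $D_t$ is isomorphic to the submodule of $V$ spanned by $v_1,v_2,\dots$. Grade $E$ by word length in the $D_t$. Conjugation preserves length, and the part of length $\ell$ is a subquotient of $V^{\otimes\ell}$.

The action of $P$ on $\Tor^E_b(k,M)$ is induced by its diagonal action on the term $\bar E^{\otimes b}\otimes M$ of the bar complex, where $\bar E$ is the augmentation ideal. By the K\"unneth formula for a tensor product of truncated polynomial algebras, $\Tor_b^E(k,k)$ is concentrated in lengths $\leq pb$. Suppose first that $E$ acts trivially on $M$. Then $\Tor_b^E(k,M)=\Tor^E_b(k,k)\otimes M$ is a subquotient of a finite sum of modules $V^{\otimes\ell}\otimes M$. The claim follows from (1) and (2).

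In general, $\bar EP=P\bar E$, so $\bar E^\ell M=\sum_lP\bar E^\ell x_l$ is a submodule. A nonzero monomial of length $\ell$ in the $D_t$ is a scalar multiple of a Milnor basis element $P(r_1,r_2,\dots)$ with $\sum r_t=\ell$. This element has excess at least $\ell$ \cite{Kraines}, so it kills the classes of degree less than $\ell$ in any unstable module. Hence $\bar E^\ell M=0$ for large $\ell$. The submodules $\bar E^\ell M$ thus form a finite filtration whose quotients are basic and have trivial $E$-action. The long exact sequences in $\Tor^E$ finish the proof.

(4) We induct on $r$. If $p=2$, then $E_0=k$ and the case $r=0$ is trivial. If $p$ is odd, then $E_0$ is the exterior algebra on the span $Q$ of $Q_0,Q_1,\dots$, so $\Tor_b^{E_0}(k,k)$ is a submodule of $Q^{\otimes b}$. Here $|Q_t|=1+q|v_t|$ and $P^iQ_t=Q_tP^i+Q_{t+1}P^{i-p^t}$. So the only nonzero strand of $Q^{\otimes b}$ is $\Sigma^{\lfloor b/q\rfloor}V^{\otimes b}$, which is tame. The inductive step follows from (3) and the change-of-rings spectral sequence of $A_{r+1}$-modules
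\[\Tor_a^{E_{r+1}/\!/E_r}\big(k,\Tor^{E_r}_b(k,k)\big)\Rightarrow\Tor_{a+b}^{E_{r+1}}(k,k).\qedhere\]
\end{proof}

\subsection{Digit sums.}

Write $S_n(M)$ for the set of degrees in which $\Tor^P_n(k,M)$ is nonzero. By duality, it is also the set of $m$ with $\Ext_P^{n,m}(M,k)\neq0$.

\begin{prop}\label{digits}
For every tame module $M$ and every $n$, the function $\alpha$ is bounded on $S_n(M)$.
\end{prop}
\begin{proof}
Assume the claim for all tame modules in homological degrees less than $n$. Consider the spectral sequence
\[\Tor_a^{P/\!/E}\big(k,\Tor^E_b(k,M)\big)\Rightarrow\Tor^P_{a+b}(k,M).\]
In degree $pm+e$, with $0\leq e<p$, its $(a,b)$ term is the degree $m$ part of $\Tor_a^P(k,\Tor_b^E(k,M)_e)$. Note that $\alpha(pm+e)=\alpha(m)+e$. By Lemma \ref{tame lemma}(3), the inductive hypothesis applies to the terms with $a+b=n$ and $b>0$. Hence
\begin{equation}\label{recursion}
S_n(M)\subseteq B_M\cup\bigcup_{e=0}^{p-1}\Big(e+p\,S_n\big((k\otimes_EM)_e\big)\Big)
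\end{equation}
for some set $B_M$ of nonnegative integers on which $\alpha$ is bounded.

For $M=k$ this reads $S_n(k)\subseteq B_k\cup pS_n(k)$. So each positive element of $S_n(k)$ is a power of $p$ times an element of $B_k$, which proves the claim for $k$. Since $\alpha(x+y)\leq\alpha(x)+\alpha(y)$, the claim follows for $\Sigma^dk$ with $d\geq0$. The claim passes to extensions. It therefore holds for finite-dimensional tame modules, and it remains only to treat basic modules.

Let $M$ be basic. Choose finitely many homogeneous generators, and an integer $r\geq0$ such that $P^i$ kills each of them for all $i\geq p^r$. We induct on $r$. If $r=0$, then $M$ is finite-dimensional. If $r>0$, then each strand of $k\otimes_EM$ is basic, and has generators killed by $P^i$ for all $i\geq p^{r-1}$. Now \eqref{recursion} completes the induction.
\end{proof}

A $p$-adic integer with finite digit sum is a nonnegative integer. So for each $c$ the set $\{m\geq0:\alpha(m)\leq c\}$ is closed in $\Z_p$. Applying Proposition \ref{digits} to $\Sigma^{-1}M$, we get:

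\begin{corollary}\label{positive}
Let $M$ be tame and concentrated in positive degrees, and fix $n$. Then $\Ext_P^{n,m}(M,k)=0$ for all $m$ divisible by a sufficiently high power of $p$.
\end{corollary}

\subsection{The factorization theorem.}

Let $\Zq=\lim_r\Z/q_r$, a compact group containing $\Z$. Given $\tau\in\Zq$, we say that a statement holds {\em for $v$ near $\tau$} if it holds for all integers $v$ in some neighborhood of $\tau$. Thus ``for $u$ near $0$'' means ``for all $u\in q_r\Z$, for some $r$.'' The algebra $H^{*,*}$ acts on $\Ext_A^{*,*}(N,N')$ by the tensor product.

\begin{theorem}\label{factorization}
Fix $n\geq0$ and finite-dimensional $A$-modules $N$ and $N'$.
\begin{enumerate}
\item There is a constant $c$ such that $H^{n,v}\neq0$ implies $v=qm+e$ with $m\geq0$, $0\leq e<q$ and $\alpha(m)\leq c$.
\item If $\tau\in\Zq$ is not a nonnegative integer, then $H^{n,v}=0$ for $v$ near $\tau$. If $\tau$ is not an integer, then $\Ext_A^{n,v}(N,N')=0$ for $v$ near $\tau$.
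\item For each $r$, inflation $\Ext_{A_r}^{n,u}(k,k)\to H^{n,u}$ is bijective for $u$ near $0$.
\item For each integer $t$, the multiplication map
\[\bigoplus_{a+b=n}H^{a,u}\otimes\Ext_A^{b,t}(N,N')\rightarrow\Ext_A^{n,u+t}(N,N')\]
is bijective for $u$ near $0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Since $A$ is free over $E_r$, we have the change-of-rings spectral sequence
\begin{equation}\label{ce}
\mathsf E_2^{a,b}=\Ext^a_{A_r}\big(\Tor_b^{E_r}(k,k),k\big)\Rightarrow H^{a+b,*}.
\end{equation}
It is a spectral sequence of modules over $\Ext^{*,*}_{A_r}(k,k)$, which acts on the abutment by inflation. In internal degree $q_rm+e$, with $0\leq e<q_r$, the group $\mathsf E_2^{a,b}$ is $\Ext_P^{a,m}(\Tor_b^{E_r}(k,k)_e,k)$.

(1) Take $r=0$, and apply Lemma \ref{tame lemma}(4) and Proposition \ref{digits}.

(2) The maps $m\mapsto qm+e$ extend continuously to maps $\Z_p\to\Zq$. So the integers described in (1) form a compact subset of $\Zq$. This gives the first claim. The second follows by taking composition series of $N$ and $N'$.

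(3) and (4). Fix $r$, and fix $t$ with $0\leq t<q_r$. We claim that
\begin{equation}\label{lh}
\bigoplus_{a+b=n}\Ext^{a,u}_{A_r}(k,k)\otimes H^{b,t}\rightarrow H^{n,u+t}
\end{equation}
is bijective for $u$ near $0$.

Let $L_b$ be the strand $\Tor_b^{E_r}(k,k)_t$, which is tame. Regard its degree zero part $L_b^0$ as a trivial quotient module of $L_b$. In internal degree $t$, the term $\mathsf E_2^{a,b}=\Ext_P^{a,0}(L_b,k)$ vanishes for $a>0$. So in that degree the spectral sequence collapses, and $H^{b,t}\cong\mathsf E_2^{0,b}=(L_b^0)^*$.

The kernel of $L_b\to L_b^0$ is tame and concentrated in positive degrees. Write $u=q_rm$. By Corollary \ref{positive}, for $u$ near $0$ and all $a+b\leq n$, the map
\[\Ext_{A_r}^{a,u}(k,k)\otimes(L_b^0)^*=\Ext_P^{a,m}(L_b^0,k)\rightarrow\Ext_P^{a,m}(L_b,k)\]
is bijective. This map is the action of $\Ext_{A_r}^{a,u}(k,k)$ on the internal degree $t$ part of $\mathsf E_2^{0,b}$, which consists of permanent cycles. Hence, in internal degree $u+t$, every class of total degree at most $n$ is a permanent cycle. In particular no differential enters or leaves total degree $n$. So \eqref{lh}, with its source filtered by $a$, is bijective on associated graded groups. This proves the claim.

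The case $t=0$ of the claim is (3). Next we prove (4) for $N=N'=k$. If $t\geq0$, choose $r$ with $q_r>t$, and combine \eqref{lh} with (3) in cohomological degrees at most $n$. If $t<0$, the source is zero, and the target is zero for $u$ near $0$ by (2). Shifting $t$ gives (4) for one-dimensional $N$ and $N'$, and for all $n$. Multiplication commutes up to sign with connecting homomorphisms, so the five lemma and induction on dimension give (4) in general.
\end{proof}

\begin{corollary}\label{density}
Let $\Delta\subseteq\Z$. Suppose that, for all integers $t$ and $c$, only finitely many $m\geq0$ satisfy both $t+qm\in\Delta$ and $\alpha(m)\leq c$. Then $\Delta$ is sparse. In particular, Theorem B(3) holds.
\end{corollary}
\begin{proof}
The first claim is immediate from Theorem \ref{factorization}(1). For the second, put
\[Z_c=\{t+qm:\ |t|\leq c,\ m\geq0,\ \alpha(m)\leq c\}\]
for $c\geq1$. These sets increase with $c$, and $Z_c$ has $O((\log x)^c)$ elements in $[1,x]$. Choose positive integers $x_1<x_2<\cdots$ such that $Z_c$ has at most $x/c$ elements in $[1,x]$ for all $x\geq x_c$. Let $Z=\bigcup_c(Z_c\cap[x_c,\infty))$. If $x_c\leq x<x_{c+1}$, then $Z\cap[1,x]\subseteq Z_c$, so $Z$ has density zero. A set which has finite intersection with $Z$ has finite intersection with each $Z_c$, and hence is sparse. Now apply Theorem \ref{sparse}.
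\end{proof}

We do not know whether the digit condition in Corollary \ref{density} is also necessary for sparseness.

Let $h_i\in H^{1,q_i}$ be the class dual to the indecomposable $P^{p^i}$. Taking $u=q_i$ in Theorem \ref{factorization}(4) gives the following, which at $p=2$ is due to Davis \cite{Davis}.

\begin{corollary}\label{products}
If $x\in H^{b,t}$ is nonzero, then $h_ix\neq0$ for all sufficiently large $i$.
\end{corollary}

\begin{corollary}\label{sq0}
Let $p=2$. For each $n$ there is an $r$ such that $\mathrm{Sq}^0:H^{n,u}\to H^{n,2u}$ is bijective whenever $2^r$ divides $u$. In particular, $\mathrm{Sq}^0$ is injective on $(\mathrm{Sq}^0)^rH^{n,*}$.
\end{corollary}
\begin{proof}
The operation $\mathrm{Sq}^0$ is induced by the squaring map of the dual Steenrod algebra. So it is the composite of $H^{n,u}\cong\Ext^{n,2u}_{A_1}(k,k)$ with inflation. Apply Theorem \ref{factorization}(3).
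\end{proof}

\section{Local cohomology of the Steenrod algebra.}\label{sec calc}

A single Ext class of positive cohomological degree, with finite-dimensional coefficients, dies at some stage of the colimit defining local cohomology. To handle a product, we must know when infinitely many classes die at the {\em same} stage. Compactness of $\Zq$ supplies this uniformity.

\begin{lemma}\label{uniform}
Fix $n\geq0$ and $i\geq1$.
\begin{enumerate}
\item The map $H^{n,v}\to\Ext_A^{n,v}(A/I_i,k)$ is bijective for $v$ near $0$.
\item Let $N$ be a finite-dimensional module. Let $U\subseteq\Zq$ be an open set which contains $-d$ whenever $N^d\neq0$. Then there is a $j\geq i$ such that
\[\Ext_A^{n,v}(A/I_i,N)\to\Ext_A^{n,v}(A/I_j,N)\]
is zero for all integers $v\notin U$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The composition factors of $I_1/I_i$ are modules $\Sigma^dk$ with $d>0$. For each $s$, the group $\Ext_A^{s,v}(\Sigma^dk,k)=H^{s,v-d}$ vanishes for $v$ near $0$, by Theorem \ref{factorization}(2).

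(2) The complement of $U$ is compact. So it suffices to find, for each $\tau\notin U$, a $j$ which works for $v$ near $\tau$. If $\tau$ is not an integer, the source vanishes near $\tau$ by Theorem \ref{factorization}(2).

Suppose that $\tau=t$ is an integer. Then $\colim_j\Ext_A^{b,t}(A/I_j,N)=\Hm^b(N)^{-t}$ vanishes for every $b$. For $b>0$ this holds because $N$ is acyclic, and for $b=0$ it holds because $N^{-t}=0$. The groups $\Ext_A^{b,t}(A/I_i,N)$ with $b\leq n$ are finite-dimensional, so they all map to zero at one stage $j$. The transition map is $H^{*,*}$-linear. By Theorem \ref{factorization}(4), it therefore kills $\Ext_A^{n,v}(A/I_i,N)$ for $v$ near $t$.
\end{proof}

We now construct the map which gives Theorem C. For any module $N$, the complex $F_\bullet\otimes N$ with the diagonal action is a free resolution of $N$. By minimality of $F_\bullet$, the projection $F_\bullet\otimes N\to T_\bullet\otimes N$ is a chain map of $A$-modules, where $T_\bullet$ has trivial action and zero differential. It induces a map
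\[\Hom_A\big(N,\Hom_k(T_n,X)\big)=\Hom_A(T_n\otimes N,X)\rightarrow\Ext^n_A(N,X),\]
natural in $N$ and $X$. Suppose that $I_cX=0$. For $N=A/I_j$ with $j\geq c$, the source is $\Hom_k(T_n,X)$. Passing to the colimit gives
\[\theta:\Hom_k(T_n,X)=\prod_uH^{n,u}\otimes\Sigma^{-u}X\rightarrow\Hm^n(X).\]
This map is $A$-linear, by naturality with respect to right multiplications on $A/I_j$. Let $L^n(X)$ be the quotient of its source by the maps which vanish on $T_n^u$ for $u$ near $0$. Then
\[L^n(X)=\colim_r\prod_{u\in q_r\Z}H^{n,u}\otimes\Sigma^{-u}X,\]
which is an exact functor of $X$.

\begin{theorem}\label{calculation}
If $I_cX=0$, then $\theta$ induces an isomorphism $L^n(X)\cong\Hm^n(X)$ for every $n$.
\end{theorem}
\begin{proof}
{\em Step 1: $\theta$ factors through $L^n(X)$.} Let $f:T_n\to X$ be homogeneous and vanish in all degrees divisible by $q_r$. After suspending $X$, we may assume that $f$ has degree zero. Choose a homogeneous basis $\{\lambda\}$ for the part of $T_n$ in degrees not divisible by $q_r$, and let
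\[Y=\bigoplus_\lambda\Sigma^{|\lambda|}A/I_c.\]
In each degree only finitely many summands are nonzero, so this sum is also a product. The map $f$ factors as a $k$-linear map $T_n\to Y$ of degree zero, followed by the $A$-linear map $Y\to X$ which sends the generator indexed by $\lambda$ to $f(\lambda)$. By naturality, $\theta(f)$ lies in the image of
\[\Hm^n(Y)^0=\colim_j\prod_\lambda\Ext_A^{n,|\lambda|}(A/I_j,A/I_c).\]
By Theorem \ref{factorization}(2), the closure in $\Zq$ of the set of degrees $|\lambda|$ consists of nonnegative integers. It does not contain $0$, since no $|\lambda|$ is divisible by $q_r$. Its complement $U$ thus contains every integer $\leq0$. By Lemma \ref{uniform}(2) with $N=A/I_c$, the displayed colimit is zero. So $\theta(f)=0$.

{\em Step 2: trivial modules.} If $I_1X=0$, a minimal resolution of $A/I_j$ shows that
\[\Ext_A^n(A/I_j,X)^t=\prod_v\Ext_A^{n,v}(A/I_j,k)\otimes X^{t+v}.\]
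In these terms, $\theta$ is the map from stage $j=1$ to the colimit. If $f$ dies at stage $j$, then its components vanish for $v$ near $0$, by Lemma \ref{uniform}(1). So $L^n(X)\to\Hm^n(X)$ is injective.

For surjectivity, take an element $(z_v)$ at stage $i$. By Lemma \ref{uniform}(1), there is an $r$ such that the components $z_v$ with $v\in q_r\Z$ come from stage $1$. After subtracting an element in the image of $\theta$, we may assume that these components are zero. What remains dies at a later stage, by Lemma \ref{uniform}(2) with $N=k$ and $U=\ker(\Zq\to\Z/q_r)$.

{\em Step 3: induction on $c$.} Let $c>1$, let $X'=I_{c-1}X$, and let $X''=X/X'$. The theorem holds for $X'$ by Step 2, and for $X''$ by induction. Since $L^n(X)\to L^n(X'')$ is surjective, so is $\Hm^n(X)\to\Hm^n(X'')$, for every $n$. Hence each sequence
\[0\to\Hm^n(X')\to\Hm^n(X)\to\Hm^n(X'')\to0\]
is exact, and the five lemma completes the proof.
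\end{proof}

\begin{corollary}
If $I_cM_i=0$ for all $i\in I$, then
\[ R^n\prodG_iM_i\cong\colim_r\prod_i\bigoplus_{u\in q_r\Z}H^{n,u}\otimes\Sigma^{-u}M_i.\]
\end{corollary}
\begin{proof}
Each $H^{n,u}$ is finite-dimensional, so Proposition \ref{product formula} and Theorem \ref{calculation} give
\[R^n\prodG_iM_i\cong\colim_r\ \colim_{\beta:I\to\Z}\ \prod_i\prod_{u\in q_r\Z}H^{n,u}\otimes\Sigma^{-u}M_i^{[\beta(i)]}.\]
In degree $t$, the inner product involves only $0\leq u\leq\beta(i)-t$, so it is a direct sum. Now apply \eqref{distrib}.
\end{proof}

This completes the proof of Theorem C.

\section{A comodule for which no coefficient module exists.}\label{sec nogo}

By Theorem \ref{sparse}, the trivial comodule $\bigoplus_i\Sigma^{q_i}k$ is not acyclic, so \eqref{salch} fails for it. One could still hope to keep the form of \eqref{salch} by replacing the product or limit with a better coefficient module. We show that this is impossible.

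\begin{theorem}
There is a bounded-below comodule $M$ of finite type over the dual Steenrod algebra such that $\Hm^1(X)\neq0$ for every graded $A$-module $X$ with $\Hm^0(X)\cong M$ as an $A$-module.
\end{theorem}
\begin{proof}
By Corollary \ref{products}, there is a subsequence $g_0,g_1,\dots$ of $h_0,h_1,\dots$ with $g_ig_{i+1}\neq0$ for all $i$. Let $e_i$ be the internal degree of $g_i$, and regard $g_i$ as a linear functional on $I_1/I_1^2$. Let $M$ have a basis consisting of elements $x_i$ of degree $e_i$, for $i\geq1$, and elements $y_i$ of degree $e_i+e_{i+1}$, for $i\geq0$. Let $a\in I_1$ act by
\[ax_i=g_{i+1}(a)\,y_i+g_{i-1}(a)\,y_{i-1},\qquad ay_i=0.\]
This defines a module killed by $I_1^2$. Each basis element is killed by some $I_j$, so $M$ is a comodule.

The span $M'$ of the $y_i$ and the quotient $M''=M/M'$ are trivial modules. In degree zero, the connecting homomorphism is a map
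\[\delta:\Ext_A^1(k,M'')^0=\prod_{i\geq1}k\cdot g_ix_i\longrightarrow\prod_{i\geq0}H^{2,e_i+e_{i+1}}y_i=\Ext_A^2(k,M')^0.\]
To find its $y_i$-component, push the extension out along the projection $M'\to k\,y_i$. The result splits over the span of the $x_l$ with $l\neq i,i+1$. Hence the $y_i$-component of $\delta(\sum_lc_lg_lx_l)$ is $(\pm c_i\pm c_{i+1})\,g_ig_{i+1}y_i$, where $c_0=0$.

Let $w=g_0g_1y_0$. The equation $\delta(\sum_lc_lg_lx_l)=w$ says that $c_1=\pm1$ and that $c_{i+1}=\pm c_i$ for $i\geq1$, with determined signs. It has exactly one solution, and in that solution every $c_l$ with $l\geq1$ is nonzero. By \eqref{sum product}, the corresponding comodule Ext groups are the direct sums inside these products. So $w$ is in the image of the connecting homomorphism for modules, but not of the one for comodules. Its image in $\Ext^2_\Gamma(k,M)$ is therefore a nonzero element of the kernel of
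\[\Ext^2_\Gamma(k,M)\to\Ext^2_A(k,M).\]

Now suppose that $\Hm^0(X)=M$ and $\Hm^1(X)=0$. Then the edge map $\Ext^2_\Gamma(k,M)\to\Ext^2_A(k,X)$ of \eqref{gss} is injective. But by naturality for the inclusion $M\subseteq X$, it factors through $\Ext^2_A(k,M)$. This is a contradiction.
\end{proof}

The constant tower on $M$ has $R^0\limG=M$ and $R^1\limG=0$, since constant towers of injectives are injective towers. This proves Theorem B(4).

\begin{thebibliography}{99}

\bibitem{BP}
T.~Barthel and P.~Pstr\k{a}gowski.
\newblock Morava $K$-theory and filtrations by powers.
\newblock {\em J. Inst. Math. Jussieu}, 2023. arXiv:2111.06379.

\bibitem{BK}
A.~K. Bousfield and D.~M. Kan.
\newblock {\em Homotopy limits, completions and localizations}.
\newblock Lecture Notes in Mathematics 304. Springer, 1972.

\bibitem{CPSK}
E.~Cline, B.~Parshall, L.~Scott, and W.~van~der Kallen.
\newblock Rational and generic cohomology.
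\newblock {\em Invent. Math.}, 39:143--163, 1977.

\bibitem{Davis}
D.~M. Davis.
\newblock An infinite family in the cohomology of the Steenrod algebra.
\newblock {\em J. Pure Appl. Algebra}, 21:145--150, 1981.

\bibitem{Hovey}
M.~Hovey.
\newblock The generalized homology of products.
\newblock {\em Glasg. Math. J.}, 49:1--10, 2007.

\bibitem{Hung}
N.~H.~V. Hung.
\newblock The cohomology of the Steenrod algebra and representations of the general linear groups.
\newblock {\em Trans. Amer. Math. Soc.}, 357:4065--4089, 2005.

\bibitem{Kraines}
D.~Kraines.
\newblock On excess in the Milnor basis.
\newblock {\em Bull. London Math. Soc.}, 3:363--365, 1971.

\bibitem{Milnor}
J.~Milnor.
\newblock The Steenrod algebra and its dual.
\newblock {\em Ann. of Math. (2)}, 67:150--171, 1958.

\bibitem{Palmieri}
J.~H. Palmieri.
\newblock The Lambda algebra and $\mathrm{Sq}^0$.
\newblock {\em Geom. Topol. Monogr.}, 11:201--216, 2007.

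\bibitem{Peterson}
E.~Peterson.
\newblock Coalgebraic formal curve spectra and spectral jet spaces.
\newblock {\em Geom. Topol.}, 24:1--47, 2020.

\bibitem{Pos}
L.~Positselski.
\newblock Homological full-and-faithfulness of comodule inclusion and contramodule forgetful functors.
\newblock arXiv:2301.09561.

\bibitem{Ravenel}
D.~C. Ravenel.
\newblock {\em Complex cobordism and stable homotopy groups of spheres}.
\newblock Academic Press, 1986.

\bibitem{Roos}
J.-E. Roos.
\newblock Derived functors of inverse limits revisited.
\newblock {\em J. London Math. Soc. (2)}, 73:65--83, 2006.

\bibitem{Salch}
A.~Salch.
\newblock Derived functors of product and limit in the category of comodules over the dual Steenrod algebra.
\newblock arXiv:2303.08796.

\bibitem{SalchInj}
A.~Salch.
\newblock The Steenrod algebra is self-injective, and the Steenrod algebra is not self-injective.
\newblock arXiv:2305.19250.

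\bibitem{SalchExt}
A.~Salch.
\newblock Ext-groups of graded comodules.
\newblock arXiv:2609.26465.

\bibitem{Schwartz}
L.~Schwartz.
\newblock {\em Unstable modules over the Steenrod algebra and Sullivan's fixed point set conjecture}.
\newblock University of Chicago Press, 1994.

\bibitem{Wood}
R.~M.~W. Wood.
\newblock Steenrod squares of polynomials and the Peterson conjecture.
\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 105:307--309, 1989.

\end{thebibliography}
\end{document}
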